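\documentclass[twoside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Ce}{{\mathbb C}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\cq}{{\rm cq}}
\newcommand{\rH}{{\rm H}}
\newcommand{\sa}{{\rm sa}}
\newcommand{\QM}{{\rm QM}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
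\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[$C^*$-algebraic quantum distance and the propinquity]
{$C^*$-algebraic Quantum Gromov-Hausdorff Distance and the Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Li's $C^*$-algebraic quantum Gromov-Hausdorff distance and Latr\'emoli\`ere's quantum and dual propinquities are H\"older equivalent on bounded sets of quasi-Leibniz spaces, and we find the optimal exponents for all Leibniz constants $(C,D)\neq(1,0)$. It follows that the quantum propinquity is complete, and that Gromov's compactness theorem holds for both propinquities with no finite-dimensional approximation hypothesis. We also give criteria for convergence, and for approximation by matrix algebras with unchanged Leibniz constants.
\end{abstract}

\maketitle

\section{Introduction}

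Connes \cite{Connes89} observed that a Dirac operator puts a metric on the state space of a $C^*$-algebra. Starting from this, Rieffel developed compact quantum metric spaces \cite{Rieffel98}, defined a distance $\dist_{\rm q}$ between them, and proved analogues of Gromov's completeness and compactness theorems \cite{Rieffel00}. His distance does not detect multiplication. Kerr \cite{Kerr} remedied this with matrix states. Li \cite{Li} did so by comparing the graphs of the multiplications on the Lipschitz balls. For the resulting distance $\dist_{\cq}$ he proved both of Gromov's theorems on every class of spaces obeying a fixed Leibniz-type inequality \cite[Theorem 4.4]{Li}.

Li compares two algebras inside an arbitrary normed space. Latr\'emoli\`ere later constructed two distances in which the comparison itself takes place among $C^*$-algebras and respects the Leibniz inequality: the \emph{quantum propinquity} $\Lambda$ \cite{LatQ} and the \emph{dual propinquity} $\Lambda^*$ \cite{LatD,LatT}. For these, Gromov's theorems have been available only in part. The dual propinquity is complete, but the completeness of $\Lambda$ was left open (see the introduction of \cite{AL}). The compactness theorem of \cite{LatC} concerns $\Lambda^*$, and it applies only inside the closure of the finite-dimensional spaces.

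In this paper we prove both theorems for both propinquities without restriction (Theorem~\ref{Gromov:thm}). They are deduced from Li's theorem through a quantitative comparison of the three distances, which is our main result. We show that $\frac12\Lambda^*\le\Lambda\le2\Lambda^*$, and that on bounded sets these are H\"older equivalent to Li's distance. For Leibniz spaces of radius at most $R$ the estimate reads
\[
c^{-1}\dist^R_{\cq}\le\Lambda^*\le c\,(\dist^R_{\cq})^{3/7},
\]
where $\dist^R_{\cq}$ is Li's fixed-radius version of $\dist_{\cq}$. Thus closeness in a normed space can always be upgraded to closeness in a Leibniz quantum metric space. For each of the other $(C,D)$-quasi-Leibniz classes we determine the optimal exponents on both sides.

We show further that convergence is always witnessed by single bridges. Along a continuous field, convergence under $\dist_{\rm q}$ therefore already implies convergence under $\Lambda$. The earlier route from continuous fields to a common ambient $C^*$-algebra \cite[Remark 5.5]{Li}, \cite{JRZ} goes through Blanchard's subtrivialization theorem \cite{Blanchard} and needs nuclear fibres. Ours has no such requirement.

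Kerr and Li \cite{KL} proved that the $\dist_{\cq}$-limits of Lip-normed matrix algebras are the spaces whose algebra is MF, with no Leibniz inequality asked of the approximants. Latr\'emoli\`ere \cite{LatC} obtained finite-dimensional approximations under $\Lambda^*$ for pseudo-diagonal algebras, in particular for nuclear quasidiagonal ones. His construction enlarges the Leibniz constants, and he asked whether this can be avoided. We obtain matrix approximations for all MF algebras with the \emph{same} constants when $D>0$, when $C\ge2$, and when the Lip-norm is a supremum of continuous Leibniz seminorms, as it is in the standard examples.

Two points remain unsettled. For the exact Leibniz rule we know only that the best upper exponent lies in $[3/7,1/2]$. Also, our approximation theorem does not cover arbitrary Lip-norms when $D=0$ and $1\le C<2$.

Section~\ref{Prelim:sec} fixes notation and lists the results we quote. The distances are compared in Section~\ref{Compare:sec}, and the completeness and compactness theorems follow in Section~\ref{Gromov:sec}. Section~\ref{Fields:sec} treats continuous fields and matrix approximation.

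\section{Preliminaries}
\label{Prelim:sec}

In this section we recall the three distances and record two elementary lemmas.

For a self-adjoint element $a$ of a unital $C^*$-algebra $\cA$, let $m(a)$ be the maximum of its spectrum, and let $N(a)=\frac12(m(a)+m(-a))$ be its distance to $\Rb1$. Call $a$ \emph{centered} if $\|a\|=N(a)$. Each $a\in\cA_{\sa}$ is uniquely $\lambda+a^\circ$ with $\lambda\in\Rb$ and $a^\circ$ centered, and then $\|a\|=|\lambda|+N(a)$. For $a,b\in\cA_{\sa}$ the symbol $a\diamond b$ stands for either the Jordan product $\re(ab)$ or the Lie product $\im(ab)$. Statements containing $\diamond$ are meant for both.

A \emph{Lip-norm} on $\cA$ is a lower semicontinuous, densely finite seminorm $L:\cA_{\sa}\to[0,\infty]$ with kernel $\Rb1$, such that
\[
\rho_L(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:L(a)\le1\}
\]
metrizes the weak-$*$ topology of the state space $S(\cA)$. We call $(\cA,L)$ a \emph{space}; the algebra $\cA$ is then separable. An \emph{isometry} is a $*$-isomorphism preserving the Lip-norms. The \emph{radius} $r_{\cA}=\sup\{N(a):L(a)\le1\}$ is half the diameter of $S(\cA)$. Set
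\[
\cD_R(\cA)=\cD_R(\cA,L)=\{a\in\cA_{\sa}:L(a)\le1,\ \|a\|\le R\}.
\]
By Rieffel's criterion \cite[Theorem 1.9]{Rieffel98}, the condition on $\rho_L$ says exactly that for some $R>0$ one has $N\le RL$ and $\cD_R(\cA)$ is compact. For $R\ge r_{\cA}$ we have $\{L\le1\}=\Rb1+\cD_R(\cA)$.

\begin{definition}[\cite{Kerr,LatC}]
Throughout, $F:\Rb_+^4\to\Rb_+$ is continuous, nondecreasing in each variable, and satisfies $F(s,t,k,l)\ge sl+tk$. A seminorm $L$ on $\cA_{\sa}$ is \emph{$F$-Leibniz} if
\[
L(a\diamond b)\le F(\|a\|,\|b\|,L(a),L(b))
\]
whenever $L(a),L(b)<\infty$. Denote by $\QM_F$ the set of isometry classes of spaces with $F$-Leibniz Lip-norm. For $C\ge1$ and $D\ge0$ put $F_{C,D}(s,t,k,l)=C(sl+tk)+Dkl$. \emph{Leibniz} means $F_{1,0}$-Leibniz.
\end{definition}

We extend $L$ to a $*$-invariant complex seminorm on $\cA$ by $L(z)=\sup_{|\zeta|=1}L(\re\zeta z)$. This puts us in the setting of \cite{Li}. If $L$ is $F$-Leibniz, expanding in real and imaginary parts gives
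\begin{equation}\label{4F:eq}
L(zw)\le4F(\|z\|,\|w\|,L(z),L(w)).
\end{equation}

Let $\cG_R(\cA)=\{(a,a',aa'):a,a'\in\cD_R(\cA)\}$. For a complex normed space $V$ containing $\cA$ and $\cB$ linearly and isometrically, let $d^R_V(\cA,\cB)$ be the Hausdorff distance between $\cG_R(\cA)$ and $\cG_R(\cB)$ in $V^3$ with the maximum norm. Then $\dist^R_{\cq}(\cA,\cB)=\inf_Vd^R_V(\cA,\cB)$. The distance $\dist_{\cq}$ is defined in the same way from $\cG_{r_{\cA}}(\cA)$ and $\cG_{r_{\cB}}(\cB)$. The next theorem collects Propositions 3.9 and 3.12, Lemma 3.11, and Theorems 3.15 and 4.4 of \cite{Li}.

\begin{theorem}[Li]\label{Li:thm}
Let $R\ge1$.

(1) $\dist_{\cq}$ is a metric on the isometry classes of spaces, and $|r_{\cA}-r_{\cB}|\le\dist_{\cq}(\cA,\cB)$. On the classes of radius at most $R$, $\dist^R_{\cq}$ is a metric defining the same topology, and $\dist_{\cq}\le c_R\,\dist^R_{\cq}$ for a constant $c_R$.

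(2) If $V$ contains $\cA$ and $\cB$, then $R\|1_{\cA}-1_{\cB}\|\le5d^R_V(\cA,\cB)$.

(3) A set $\cS$ of classes satisfying (\ref{4F:eq}) is totally bounded for $\dist_{\cq}$ if and only if
\begin{itemize}
\item[(G)] the radii are bounded on $\cS$, and for each $\eps>0$ so is the least number of $\eps$-balls covering $(S(\cA),\rho_L)$.
\end{itemize}
In that case $\cS$ has compact closure in the set of all isometry classes.
\end{theorem}

If $a\in\cA_{\sa}$ and $b\in\cB_{\sa}$ have norm at most $r$, then $m(a)+r=\|a+r\|$, and likewise for $b$. So in any such $V$,
\begin{equation}\label{m:eq}
|m(a)-m(b)|\le\|a-b\|+r\|1_{\cA}-1_{\cB}\|.
\end{equation}

\begin{definition}[\cite{LatQ,LatT,LatC}]
Let $(\cA,L_{\cA})$ and $(\cB,L_{\cB})$ be in $\QM_F$.

(1) An \emph{$F$-tunnel} between them is a space $(\cE,L)$ in $\QM_F$ with surjective $*$-homomorphisms $\pi_{\cA}:\cE\to\cA$ and $\pi_{\cB}:\cE\to\cB$ for which $L_{\cA}$ and $L_{\cB}$ are the quotient seminorms of $L$. Its \emph{extent} is the larger of the Hausdorff distances from $S(\cE)$ to $S(\cA)\circ\pi_{\cA}$ and to $S(\cB)\circ\pi_{\cB}$. The \emph{dual propinquity} $\Lambda^*_F(\cA,\cB)$ is the infimum of the extents.

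(2) A \emph{bridge} consists of unital $*$-monomorphisms $\sigma_{\cA},\sigma_{\cB}$ of $\cA,\cB$ into a unital $C^*$-algebra $\cC$, and an $\omega\in\cC$ for which
\[
S_\omega=\{\varphi\in S(\cC):\varphi(c\omega)=\varphi(\omega c)=\varphi(c)\mbox{ for all }c\in\cC\}
\]
is nonempty. Its \emph{reach} is the Hausdorff distance between $\sigma_{\cA}(\{L_{\cA}\le1\})\omega$ and $\omega\sigma_{\cB}(\{L_{\cB}\le1\})$. Its \emph{height} is the larger of the Hausdorff distances from $S(\cA)$ to $S_\omega\circ\sigma_{\cA}$ and from $S(\cB)$ to $S_\omega\circ\sigma_{\cB}$. Its \emph{length} is the larger of reach and height. The \emph{quantum propinquity} $\Lambda_F(\cA,\cB)$ is the infimum of the total lengths of finite chains of bridges from $\cA$ to $\cB$ through spaces in $\QM_F$.
\end{definition}

Both are metrics on $\QM_F$ \cite{LatQ,LatT,LatC}.

\begin{lemma}\label{extent:lemma}
The extent $\chi$ of a tunnel is the supremum of $m(x)-m(\pi x)$ over $L(x)\le1$ and $\pi\in\{\pi_{\cA},\pi_{\cB}\}$. Each $\pi$ maps $\{L\le1\}$ onto the unit ball of the quotient Lip-norm, and $|r_{\cA}-r_{\cB}|\le\chi$.
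\end{lemma}
\begin{proof}
For $\varphi\in S(\cE)$ the minimax theorem gives
\[
\min_\psi\sup_{L(x)\le1}(\varphi(x)-\psi(\pi x))=\sup_{L(x)\le1}(\varphi(x)-m(\pi x)),
\]
where $\psi$ runs over the states of the quotient. Take the supremum over $\varphi$ to get the formula. The infimum defining a quotient Lip-norm is attained by compactness. Finally $r_{\cA}\le r_{\cE}\le r_{\cB}+\chi$, and symmetrically.
\end{proof}

\begin{lemma}\label{center:lemma}
Let $P\le L$ be seminorms on $\cA_{\sa}$, where $L$ has kernel $\Rb1$. Suppose that $P(x\diamond y)\le C(\|x\|+\|y\|)+D$ for all centered $x,y$ with $L(x),L(y)\le1$. Then $P(x\diamond y)\le F_{C,D}(\|x\|,\|y\|,L(x),L(y))$ whenever $L(x),L(y)<\infty$.
\end{lemma}
\begin{proof}
Write $x=\lambda+x^\circ$ and $y=\mu+y^\circ$. By homogeneity,
\[
P(x\diamond y)\le|\lambda|L(y)+|\mu|L(x)+C(N(x)L(y)+N(y)L(x))+DL(x)L(y).
\]
Now use $\|x\|=|\lambda|+N(x)$, $\|y\|=|\mu|+N(y)$ and $C\ge1$.
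\end{proof}

In particular, every seminorm $L$ with $N\le L\le2N$ is Leibniz, because $2st\le s+t$ for $s,t\in[0,1]$.

\section{Comparison of the quantum distances}
\label{Compare:sec}

In this section we prove the following two theorems.

\begin{theorem}\label{two:thm}
On $\QM_F$ we have $\frac12\Lambda^*_F\le\Lambda_F\le2\Lambda^*_F$.
\end{theorem}

\begin{theorem}\label{compare:thm}
Let $R\ge1$. There is a constant $c$, depending only on $R$ and $F$, with the following property. Let $\cA,\cB\in\QM_F$ have radii at most $R$, and write $d=\dist^R_{\cq}(\cA,\cB)$ and $\Lambda^*=\Lambda^*_F(\cA,\cB)$. Then
\[
\begin{array}{lll}
(1)&c^{-1}d^2\le\Lambda^*\le c\,d^{3/7}&\mbox{for every }F;\\
(2)&c^{-1}d^2\le\Lambda^*\le c\,d&\mbox{for }F=F_{C,D}\mbox{ with }D>0;\\
(3)&c^{-1}d\le\Lambda^*\le c\,d^{1/2}&\mbox{for }F=F_{C,0}\mbox{ with }C>1;\\
(4)&c^{-1}d\le\Lambda^*\le c\,d^{3/7}&\mbox{for }F=F_{1,0}.
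\end{array}
\]
The four exponents in (2) and (3) are optimal. In (4) the exponent $1$ is optimal, and $3/7$ cannot be replaced by a number greater than $1/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{two:thm}]
The first inequality is due to Latr\'emoli\`ere \cite{LatQ,LatD}, and we recall the argument. Given a bridge of length less than $\lambda$, put
\[
L(a,b)=\max\bigl(L_{\cA}(a),\,L_{\cB}(b),\,\lambda^{-1}\|\sigma_{\cA}(a)\omega-\omega\sigma_{\cB}(b)\|\bigr).
\]
The last term is the norm of a derivation, so $L$ is $F$-Leibniz. The bound on the reach shows that its quotients are $L_{\cA}$ and $L_{\cB}$. Let $L(a,b)\le1$. The bound on the height gives $\varphi\in S_\omega$ with $\varphi(\sigma_{\cA}(a))\ge m(a)-\lambda$. Hence $m(b)\ge m(a)-2\lambda$, and symmetrically. So $(\cA\oplus\cB,L)$ is a tunnel of extent at most $2\lambda$. Now apply the triangle inequality for $\Lambda^*_F$.

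Conversely, let $(\cE,L)$ be an $F$-tunnel of extent $\chi$. In $\cC=\cA\oplus(\cE\otimes_{\min}\cA)$ set
\[
\sigma_{\cA}(a)=(a,1\otimes a),\qquad\sigma_{\cE}(x)=(\pi_{\cA}x,x\otimes1),\qquad\omega=(1,0).
\]
This is a bridge between $\cA$ and $\cE$, and its reach is $0$ by Lemma~\ref{extent:lemma}. The set $S_\omega$ consists of the states of the first summand, so the height is at most $\chi$. The same construction joins $\cE$ to $\cB$. Since $\cE\in\QM_F$, we get $\Lambda_F(\cA,\cB)\le2\chi$.
\end{proof}

For the upper bounds in Theorem~\ref{compare:thm} we must build a tunnel out of a normed space $V$. The seminorm $(a,b)\mapsto\|a-b\|_V$ obeys the Leibniz rule only up to an additive error. We add to it a small multiple of $N$. That $N$ is Leibniz is a special case of a result of Rieffel \cite{Rieffel11}; what matters here is that it obeys the rule with room to spare. More room comes from the parallelogram law.

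\begin{proposition}\label{upper:prop}
Let $F\ge F_{C,D}$ and $R\ge1$, and let $\cA,\cB\in\QM_F$ have radii at most $R$. Let $V$ contain $\cA$ and $\cB$, and put $d=d^R_V(\cA,\cB)$. If $\eps\in(0,1]$ satisfies $20d\le\eps$ and
\begin{equation}\label{budget:eq}
104Rd\le D\eps+\frac{C-1}{2}\,\eps^2+\frac{\eps^{7/3}}{256R},
\end{equation}
then $\Lambda^*_F(\cA,\cB)\le2\eps$.
\end{proposition}
\begin{proof}
Let $\cE=\cA\oplus\cB$, $\theta=\eps/(2R)$, and $u=1_{\cA}-1_{\cB}\in V$. Then $\|u\|\le5d/R\le\frac14$. For $x=(a,b)\in\cE_{\sa}$ define
\begin{gather*}
e(x)=\inf_{\lambda\in\Rb}\bigl(\|a-b-\lambda u\|_V+\|u\|\,\|x-\lambda\|\bigr),\qquad P=e+\theta N,\\
L(x)=\max\bigl(L_{\cA}(a),\,L_{\cB}(b),\,P(x)/\eps\bigr).
\end{gather*}
These are seminorms vanishing at $1$, and $P\le4N$. Taking $\lambda=0$ in one direction, and using $|\lambda|\le\|x-\lambda\|+\|x\|$ in the other, we get
\begin{equation}\label{e:eq}
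\bigl|\,e(x)-\|a-b\|_V\bigr|\le5d\|x\|/R.
\end{equation}

The seminorm $L$ is lower semicontinuous and densely finite. Also $N\le2RL$ and $\cD_{2R}(\cE)\subseteq\cD_{2R}(\cA)\times\cD_{2R}(\cB)$. So $L$ is a Lip-norm. Given $a\in\cD_R(\cA)$, pick $b\in\cD_R(\cB)$ with $\|a-b\|\le d$. Then $P(a,b)\le6d+\eps/2\le\eps$. Thus $L_{\cA}$ is the quotient of $L$, and so is $L_{\cB}$. If $x=(a,b)$ is centered and $L(x)\le1$, then $\|x\|\le2R$, and (\ref{m:eq}) and (\ref{e:eq}) give $|m(a)-m(b)|\le\eps+20d\le2\eps$. By Lemma~\ref{extent:lemma} it remains only to show that $L$ is $F$-Leibniz.

Let $x=(a,b)$ and $y=(a',b')$ be centered with $L(x),L(y)\le1$, and put $X=\|x\|$, $Y=\|y\|$. Since $L_{\cA}$ and $L_{\cB}$ are $F$-Leibniz, Lemma~\ref{center:lemma} reduces our task to
\begin{equation}\label{goal:eq}
P(x\diamond y)\le\eps\,(C(X+Y)+D).
\end{equation}
We may assume $X\le Y$. If $X\le\eps/4$, then $P(x\diamond y)\le4XY\le\eps Y$. So assume $X>\eps/4$. Set $p=\eps-\theta X$ and $q=\eps-\theta Y$. Then $e(x)\le p$ and $e(y)\le q$.

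We first move $a$ and $a'$ into $\cB$. Since $a\in2\cD_R(\cA)$, some element of $\cB_{\sa}$ lies within $2d$ of $a$. Rescaling it gives $\tilde b\in\cB_{\sa}$ with $\|\tilde b\|\le X$ and $\|a-\tilde b\|\le4d$. By (\ref{e:eq}), $\|\tilde b-b\|\le p+14d$. So the segment from $\tilde b$ to $b$ contains a point $\hat b$ with
\[
\|\hat b\|\le X,\qquad\|\hat b-b\|\le p,\qquad\|a-\hat b\|\le18d.
\]
Choose $\hat b'$ in the same way from $y$, $Y$ and $q$. There are $b_1,b_1'\in2\cD_R(\cB)$ within $2d$ of $a,a'$ respectively, such that $\|aa'-b_1b_1'\|\le4d$. Hence
\[
\|aa'-\hat b\hat b'\|\le4d+2\cdot2R\cdot20d\le84Rd.
\]
The same argument bounds $\|a'a-\hat b'\hat b\|$. Since $\|x\diamond y\|\le4R^2$, (\ref{e:eq}) yields
\[
e(x\diamond y)\le\|\hat b\hat b'-bb'\|+104Rd.
\]
Put $g=Xq+Yp-\|\hat b\hat b'-bb'\|$, so that $g\ge0$. We have $N(x\diamond y)\le XY$ and $Xq+Yp=\eps(X+Y)-2\theta XY$. Therefore
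\begin{equation}\label{gain:eq}
P(x\diamond y)\le\eps(X+Y)-(\theta XY+g)+104Rd.
\end{equation}

We claim that
\begin{equation}\label{73:eq}
\theta XY+g\ge\eps^{7/3}/(256R).
\end{equation}
If $Y\ge R$, then $\theta XY\ge\eps^2/8$. If $X\ge\eps^{2/3}$, then $\theta XY\ge\eps^{7/3}/(2R)$. In the remaining case $p,q\ge\eps/2$ and $X<\eps^{2/3}$. Put $v=\hat b-b$ and $w=(\hat b+b)/2$, and define $v',w'$ similarly. Then $\hat b\hat b'-bb'=wv'+vw'$. Represent $\cB$ faithfully, take unit vectors $\xi,\eta$, and let $t=\|v\eta\|\le p$. The parallelogram law gives $\|w\eta\|^2+t^2/4\le X^2$, so $\|w\eta\|\le X-t^2/(8X)$. Thus
\[
|\langle(wv'+vw')\xi,\eta\rangle|\le q\|w\eta\|+Yt\le Xq+Yp-\Bigl(\frac{qt^2}{8X}+(p-t)Y\Bigr).
\]
The last bracket is at least $\eps^3/(256X)\ge\eps^{7/3}/256$ if $t\ge\eps/4$. It is at least $\eps^2/16$ if $t\le\eps/4$. So $g\ge\eps^{7/3}/256$, which proves the claim.

Since $X+Y>\eps/2$, the inequalities (\ref{budget:eq}), (\ref{gain:eq}) and (\ref{73:eq}) imply (\ref{goal:eq}).
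\end{proof}

\begin{proposition}\label{lower:prop}
Let $R\ge1$, and let $\cA$ and $\cB$ be joined by an $F$-tunnel of extent $\chi\le1$. Then $\dist^R_{\cq}(\cA,\cB)\le c\chi^{1/2}$, where $c$ depends only on $R$ and $F$. If $F=F_{C,0}$, then $\dist^R_{\cq}(\cA,\cB)\le c\chi$.
\end{proposition}
\begin{proof}
For $z$ in the tunnel $(\cE,L)$ put $\|z\|_L=\max(\|z\|,L(z))$. Suppose $\|z\|_L\le1$, and let $\pi\in\{\pi_{\cA},\pi_{\cB}\}$. Lemma~\ref{extent:lemma}, applied to $z^*z$, and (\ref{4F:eq}) give
\[
0\le\|z\|^2-\|\pi z\|^2\le4\chi F(\|z\|,\|z\|,1,1).
\]
So $\|z\|-\|\pi z\|\le\delta$, where $\delta=2(\chi F(1,1,1,1))^{1/2}$ in general and $\delta=8C\chi$ for $F=F_{C,0}$. Hence $\bigl|\,\|\pi_{\cA}z\|-\|\pi_{\cB}z\|\,\bigr|\le\delta\|z\|_L$ whenever $L(z)<\infty$. It follows that the complex seminorm
\[
(a,b)\mapsto\inf_{L(z)<\infty}\bigl(\|a-\pi_{\cA}z\|+\|b+\pi_{\cB}z\|+\delta\|z\|_L\bigr)
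\]
on $\cA\oplus\cB$ restricts to the given norms on the summands. Dividing by its kernel gives a normed space $V$ containing $\cA$ and $\cB$, in which $\|\pi_{\cA}z-\pi_{\cB}z\|\le\delta\|z\|_L$.

Lift $a,a'\in\cD_R(\cA)$ to $x,x'$ with $L(x),L(x')\le1$. Their norms are at most $R+\chi$ by Lemma~\ref{extent:lemma}. So $\|x\|_L$, $\|x'\|_L$ and $\|xx'\|_L$ are at most a constant $c'$ depending on $R$ and $F$. Thus $(a,a',aa')$ is within $c'\delta$ of $(\pi_{\cB}x,\pi_{\cB}x',\pi_{\cB}(xx'))$. Multiplying $x$ and $x'$ by $R/(R+\chi)$ moves the latter triple into $\cG_R(\cB)$, and changes it by at most $2(R+1)\chi$. The roles of $\cA$ and $\cB$ can be exchanged.
\end{proof}

The next two examples show that the square roots are needed.

\begin{example}\label{transpose:eg}
Let $F=F_{C,0}$ with $C\ge1$. On $M_2\oplus M_2$ consider
\[
L_1(a,b)=N(a,b)+\tfrac12\|a-b\|,\qquad L_2(a,b)=N(a,b)+\tfrac12\|a-b^t\|,
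\]
where $b^t$ is the transpose. Both lie between $N$ and $2N$, so they are Leibniz. The two spaces are not isometric, since $\{L_1=N\}$ is closed under the Lie product and $\{L_2=N\}$ is not. For $0<s\le1$ let $\cA_s$ and $\cB_s$ carry the Lip-norms $L_1/s$ and $L_2/s$. Rescaling tunnels gives $\Lambda^*_F(\cA_s,\cB_s)=s\Lambda^*_F(\cA_1,\cB_1)>0$.

On the other hand, the linear isometry $T(a,b)=(a,b^t)$ maps $\cD_R(\cA_s)$ onto $\cD_R(\cB_s)$. For $x,y\in\cD_R(\cA_s)$ we have $\|T(xy)-T(x)T(y)\|\le\|xy-yx\|\le2s^2$. So $\dist^R_{\cq}(\cA_s,\cB_s)\le2s^2$.
\end{example}

\begin{example}\label{spin:eg}
Let $F=F_{C,D}$ with $D>0$. Take $s\in(0,\frac12]$ so small that $\eta:=4s^2/D\le s$. Let $\cA=M_2$, $\cB=M_3$ and $\cE=\cA\oplus\cB$. In terms of matrix units, put $z_{\cA}=2E_{12}$, $z_{\cB}=\sqrt2(E_{12}+E_{23})$ and $z_{\cE}=(z_{\cA},z_{\cB})$. In each case $m(\re\zeta z)=|\zeta|$ for all $\zeta\in\Ce$. Give each algebra the Lip-norm with unit ball
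\[
\{\lambda+s\re\zeta z+w:\ \lambda\in\Rb,\ |\zeta|\le1,\ w=w^*,\ \|w\|\le\eta\}.
\]
Centered $x,y$ in this ball satisfy $\|x\diamond y\|\le4s^2=D\eta$. So all three spaces are in $\QM_F$ by Lemma~\ref{center:lemma}. Moreover $\cE$ is a tunnel of extent at most $2\eta$, whence $\Lambda^*_F(\cA,\cB)\le8s^2/D$.

Let $V$ contain $\cA$ and $\cB$, and put $d=d^R_V(\cA,\cB)$. Choose $b_1,b_2\in\cD_R(\cB)$ within $d$ of $s\re z_{\cA}$ and $s\im z_{\cA}$, and write $b_j=\lambda_j+s\re\zeta_jz_{\cB}+w_j$. By (\ref{m:eq}) we have $|m(\pm b_j)-s|\le6d$, so $|\lambda_j|\le6d+\eta$. Now
\[
\re\zeta_1z_{\cB}+i\re\zeta_2z_{\cB}=\alpha z_{\cB}+\beta z_{\cB}^*
\]
with $|\alpha|^2+|\beta|^2=\frac12(|\zeta_1|^2+|\zeta_2|^2)\le1$, and this matrix has norm at most $\sqrt2$. Hence $2s=\|sz_{\cA}\|\le\sqrt2s+14d+4\eta$. So $\dist^R_{\cq}(\cA,\cB)\ge s/28$ for small $s$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{compare:thm}]
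The $\ell^\infty$-direct sum shows that $d\le R^2$. The Lip-norm $\max(L_{\cA},L_{\cB},N/R)$ on $\cA\oplus\cB$ shows that $\Lambda^*\le2R$. So only small distances matter. The lower bounds follow from Proposition~\ref{lower:prop}. For the upper bounds, apply Proposition~\ref{upper:prop} with $\eps$ a large constant multiple of the appropriate power of $d^R_V(\cA,\cB)$, recalling that $F\ge F_{1,0}$ always. Then take the infimum over $V$.

For $\cA=\Ce$ and $\cB=(\Ce^2,N/s)$, both distances are comparable to $s$. Indeed the radii give the lower bounds, while the inclusion $\cA\subseteq\cB$ and the tunnel $\cE=\cB$ give the upper bounds. So the exponents $1$ are optimal. The remaining assertions follow from Examples~\ref{transpose:eg} and \ref{spin:eg}.
\end{proof}

\section{Gromov compactness and completeness theorems for the propinquity}
\label{Gromov:sec}

In this section we carry Li's theorem over to both propinquities.

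\begin{theorem}[Completeness and Compactness Theorems]\label{Gromov:thm}
The metrics $\dist_{\cq}$, $\Lambda_F$ and $\Lambda^*_F$ define the same topology on $\QM_F$, and each of them is complete. For any one of them, a subset $\cS\subseteq\QM_F$ is totally bounded if and only if it satisfies the condition (G) of Theorem~\ref{Li:thm}.
\end{theorem}

Li's theorem retains only (\ref{4F:eq}) in the limit, so we need to check that $F$ itself is preserved. The following notation and lemma, which assume no Leibniz inequality, serve also in Section~\ref{Fields:sec}. Part (1) of the lemma is essentially \cite[Proposition 5.4]{Li}.

\begin{notation}\label{conv:notation}
Let $(\cA_n,L_n)\to(\cA,L)$ under $\dist_{\cq}$. Fix $R\ge1$ with $R>\sup_nr_{\cA_n}$. Fix normed spaces $V_n$ containing $\cA_n$ and $\cA$ with $d_n:=d^R_{V_n}(\cA_n,\cA)\to0$. For $a_n\in\cA_n$ and $a\in\cA$, write $a_n\to a$ if $\|a_n-a\|_{V_n}\to0$. For a bounded sequence of functionals $f_n\in\cA_n^*$, write $f_n\to f$ if $f_n(a_n)\to f(a)$ whenever $a_n\to a$.
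\end{notation}

\begin{lemma}\label{conv:lemma}
(1) Every $a\in\cA$ is a limit, and limits respect units, linear combinations, products, adjoints and norms.

(2) Every $a\in\cA_{\sa}$ with $L(a)<\infty$ is a limit of self-adjoint $a_n$ with $L_n(a_n)\le L(a)$.

(3) A bounded self-adjoint sequence with $L_n(a_n)\le t$ has a subsequence converging to some $a\in\cA_{\sa}$ with $L(a)\le t$.

(4) Every $f\in\cA^*$ is a limit, and every state is a limit of states. Every sequence of states has a subsequence converging to a state.
\end{lemma}
\begin{proof}
By Theorem~\ref{Li:thm}(2), $1_{\cA_n}\to1_{\cA}$. Then (2) and (3) follow from the identity $\{L\le1\}=\Rb1+\cD_R(\cA)$, its analogue for $L_n$, and the compactness of $\cD_R(\cA)$.

For (1), the limits form a closed subspace containing $\cD_R(\cA)$, hence all of $\cA$. Norms and linear combinations are clear. Two sequences with the same limit differ by a null sequence. So whether $a_nb_n\to ab$ depends only on the pair $(a,b)$. This property holds on $\cD_R(\cA)^2$ by the definition of $d_n$, and it passes to linear combinations and norm limits in each variable. Adjoints are handled in the same way.

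For (4), extend $f$ to $V_n$ with the same norm and restrict to $\cA_n$. This gives $f_n\to f$. If $f$ is a state, write $f_n=\langle\pi_n(\cdot)\xi_n,\eta_n\rangle$ with $\pi_n$ a unital representation and $\|\xi_n\|,\|\eta_n\|\le1$. Then $\langle\xi_n,\eta_n\rangle\to1$, so $f_n$ differs by $o(1)$ from the vector state of $\xi_n/\|\xi_n\|$. Given states of the $\cA_n$, extend them to $V_n$ with norm one, restrict to $\cA$, and take a weak-$*$ convergent subsequence. The limit is unital and contractive, hence a state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Gromov:thm}]
By Theorem~\ref{two:thm} it suffices to consider $\dist_{\cq}$ and $\Lambda^*_F$. The radius is Lipschitz for both, so the sets $\{r_{\cA}<R\}$ are open for both. On each of these sets the topologies agree, by Theorems~\ref{compare:thm} and \ref{Li:thm}(1).

Next we show that $\QM_F$ is closed under $\dist_{\cq}$. Let $(\cA_n,L_n)\in\QM_F$ converge to $(\cA,L)$, and let $a,b\in\cA_{\sa}$ have finite Lip-norm. Choose $a_n,b_n$ by Lemma~\ref{conv:lemma}(2). Then $a_n\diamond b_n\to a\diamond b$, and
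\[
\limsup_nL_n(a_n\diamond b_n)\le F(\|a\|,\|b\|,L(a),L(b)).
\]
By Lemma~\ref{conv:lemma}(3), $L$ is $F$-Leibniz.

If $\cS$ satisfies (G), then by Theorem~\ref{Li:thm}(3) its closure is a compact subset of $\QM_F$. So $\cS$ is totally bounded for each metric. Conversely, let $\cS$ be totally bounded for $\Lambda^*_F$. Its radii are bounded by some $R\ge1$, and on $\cS$ the metric $\dist_{\cq}$ is at most a constant multiple of $(\Lambda^*_F)^{1/2}$. So $\cS$ is totally bounded for $\dist_{\cq}$, and (G) holds. Finally, a Cauchy sequence for any of the metrics is totally bounded. It therefore has a convergent subsequence, and so converges.
\end{proof}

\section{Continuous fields and matrix approximation}
\label{Fields:sec}

In this section we give criteria for convergence under the propinquity, and then study the limits of matrix algebras.

\subsection{Criteria of propinquity convergence}

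The proof of Theorem~\ref{two:thm} passes through an auxiliary space. For convergence no such space is needed. We use quasicentral approximate units, constructed by the convexity argument of Arveson \cite{Arveson} and Akemann and Pedersen \cite{AP}.

\begin{theorem}\label{bridge:thm}
If $(\cA_n,L_n)\to(\cA,L)$ under $\dist_{\cq}$, then there are bridges from $\cA_n$ to $\cA$ whose lengths tend to $0$. Within $\QM_F$ the converse holds as well.
\end{theorem}
\begin{proof}
The converse is contained in Theorem~\ref{Gromov:thm}. Use Notation~\ref{conv:notation} and fix $\eps>0$. We construct bridges of length at most $3\eps$ for all large $n$.

Take a finite $\eps$-net $\{a_i\}$ in $\cD_R(\cA)$, and $a_{i,n}\in\cD_R(\cA_n)$ within $d_n$ of $a_i$. The $a_{i,n}$ form an $(\eps+2d_n)$-net in $\cD_R(\cA_n)$. Take a finite $\eps$-net $\{\varphi_j\}$ in $S(\cA)$, and states $\varphi_{j,n}\to\varphi_j$. For large $n$ the $\varphi_{j,n}$ form a $2\eps$-net in $S(\cA_n)$. Otherwise, along a subsequence, there are states $\psi_n\to\psi$ at distance more than $2\eps$ from every $\varphi_{j,n}$. Choose $j$ with $\rho_L(\psi,\varphi_j)\le\eps$, and $x_n\in\cD_R(\cA_n)$ with $|(\psi_n-\varphi_{j,n})(x_n)|>2\eps$. A subsequential limit of the $x_n$ then contradicts the choice of $j$.

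Let $(\pi,H)$ be the direct sum of the GNS representations of the $\varphi_j$, with cyclic vectors $\xi_j$. Define $(\pi_n,H_n)$ and $\xi_{j,n}$ in the same way. Put $H^0=\sum_j\pi(\cA)\xi_j$. Say that $\eta_n\in H_n$ \emph{tends to} $\eta=\sum_j\pi(c_j)\xi_j$ if $\|\eta_n-\sum_j\pi_n(c_{j,n})\xi_{j,n}\|\to0$ for some $c_{j,n}\to c_j$. By Lemma~\ref{conv:lemma}, inner products of such sequences converge to the inner products of their limits. In particular, two sequences tending to the same vector differ by a null sequence. Also $\pi_n(a_{i,n})\eta_n$ tends to $\pi(a_i)\eta$.

Let $p_k\uparrow1$ be finite-rank projections whose ranges lie in $H^0$ and contain all the $\xi_j$. The commutators $[p_k,\pi(a_i)]$ are bounded and tend to $0$ strongly, hence weakly in the Banach space of compact operators. By Mazur's theorem, some convex combination $\omega$ of the $p_k$ satisfies $\|[\omega,\pi(a_i)]\|\le\eps$ for all $i$. Note that $\omega=\omega^*$ and $\omega\xi_j=\xi_j$.

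Let $H'\subseteq H^0$ be the finite-dimensional span of $\omega H$ and the spaces $\pi(a_i)\omega H$. Extend the $\xi_j$ to an orthonormal basis of $H'$. Choose sequences tending to the basis vectors, beginning with the $\xi_{j,n}$, and apply the Gram-Schmidt process. For large $n$ this gives isometries $W_n:H'\to H_n$ such that $W_n\xi_j=\xi_{j,n}$ and $W_n\eta$ tends to $\eta$ for all $\eta\in H'$. Hence
\[
\|(\pi_n(a_{i,n})W_n-W_n\pi(a_i))\omega\|\to0.
\]

Now add to $\pi$ and to each $\pi_n$ a faithful unital representation on a separable infinite-dimensional space, and extend $\omega$ by $0$. Extend $W_n$ to a unitary $U_n$, and put $\sigma_n=U_n^*\pi_n(\cdot)U_n$. Then
\[
\|\sigma_n(a_{i,n})\omega-\omega\pi(a_i)\|\le\eps+o(1).
\]
So the bridge $(\sigma_n,\pi,\omega)$ has reach at most $2\eps+o(1)$. The vector state of $\xi_j$ lies in $S_\omega$ and restricts to $\varphi_{j,n}$ and to $\varphi_j$. So the height is at most $2\eps$.
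\end{proof}

For a continuous field of spaces in the sense of \cite[Definition 5.1]{Li}, convergence of the fibres under $\dist_{\cq}$ is equivalent to their convergence under $\dist_{\rm q}$, by \cite[Theorem 5.2]{Li} and \cite[Theorem 1.1]{LiO}. Theorem~\ref{Gromov:thm} now gives:

\begin{corollary}\label{field:coro}
Let $\{(\cA_t,L_t)\}$ be such a field over a locally compact Hausdorff space, with all fibres in $\QM_F$. Then $\Lambda_F(\cA_t,\cA_{t_0})\to0$ as $t\to t_0$ if and only if $\dist_{\rm q}(\cA_t,\cA_{t_0})\to0$.
\end{corollary}

For instance, let the Lip-norms be induced by a continuous field of ergodic actions of a compact group with a fixed length function. By \cite[Theorem 5.11]{Li}, the field is then continuous at $t_0$ for the propinquity exactly when the multiplicity of each irreducible representation is continuous at $t_0$.

\subsection{Limits of matrix algebras}

A separable $C^*$-algebra is \emph{MF} if it embeds in some $\prod_nM_{k_n}/\bigoplus_nM_{k_n}$ \cite{BK}.

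\begin{definition}
An $F$-Leibniz Lip-norm is \emph{regular} if it is a supremum of norm-continuous $F$-Leibniz seminorms.
\end{definition}

Lipschitz seminorms of compact metric spaces and Lip-norms of ergodic actions are regular by their definitions. So is a Lip-norm $\|[T,a]\|$ with $T$ self-adjoint, taken on its maximal domain, since it equals $\sup_{t>0}\|[e^{itT},a]\|/t$.

\begin{theorem}\label{MF:thm}
Let $F=F_{C,D}$ and $(\cA,L)\in\QM_F$. Suppose that $D>0$, or $C\ge2$, or $L$ is regular. Then the following are equivalent:

(1) $\cA$ is MF;

(2) $(\cA,L)$ is a $\Lambda_F$-limit of full matrix algebras with $F$-Leibniz Lip-norms;

(3) $(\cA,L)$ is a $\Lambda_F$-limit of finite-dimensional spaces in $\QM_F$.
\end{theorem}
\begin{proof}
(2)$\Longrightarrow$(3) is trivial. For (3)$\Longrightarrow$(1), Theorem~\ref{Gromov:thm} and Lemma~\ref{conv:lemma}(1) embed $\cA$ in $\prod_n\cA_n/\bigoplus_n\cA_n$ with each $\cA_n$ finite-dimensional.

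Assume (1). By \cite[Theorem 5.10]{KL} there are full matrix algebras $\cA_n$ with Lip-norms $L_n$ such that $(\cA_n,L_n)\to(\cA,L)$ under $\dist_{\cq}$. Use Notation~\ref{conv:notation}. It suffices to find, for large $n$, $F$-Leibniz Lip-norms $L_n'$ on $\cA_n$ of radius at most $R$ with
\begin{equation}\label{balls:eq}
\dist_{\rH}(\cD_R(\cA_n,L_n'),\cD_R(\cA_n,L_n))\to0.
\end{equation}
Indeed, $(\cA_n,L_n')$ then converges to $(\cA,L)$ under $\dist^R_{\cq}$, hence under $\Lambda_F$. Let $E_n=\{L_n\le1\}$, and let $B_n$ be the unit ball of $(\cA_n)_{\sa}$.

\emph{The case $D>0$.} By Lemma~\ref{conv:lemma}(1)--(3) and a subsequence argument, there are positive $\gamma_n\to0$ such that
\[
x\diamond y\in(C(\|x\|+\|y\|)+D)E_n+\gamma_nB_n\qquad\mbox{for all }x,y\in\cD_{2R}(\cA_n,L_n).
\]
Put $\delta=2\gamma_n/D$ and $\eta=2C\delta/D$, and let $L_n'$ have unit ball $(1-\eta)E_n+\delta B_n$. For large $n$ its radius is at most $R$, and (\ref{balls:eq}) holds. Let $x=(1-\eta)x'+v$ and $y=(1-\eta)y'+w$ be centered elements of this ball, with norms $X$ and $Y$. Then $(1-\eta)\|x'\|\le X+\delta$, and similarly for $y'$. In particular $x',y'\in\cD_{2R}(\cA_n,L_n)$ for large $n$. So $x\diamond y$ lies in
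\[
(1-\eta)\bigl(C(X+Y+2\delta)+(1-\eta)D\bigr)E_n+\bigl(\gamma_n+\delta(X+Y)+\delta^2\bigr)B_n.
\]
Once $\delta\le D/2$, this gives $L_n'(x\diamond y)\le C(X+Y)+D$. Apply Lemma~\ref{center:lemma}.

\emph{The case $D=0$, $C\ge2$.} We show that $L$ is regular. Let $L_\delta$ have as unit ball the closed $\delta$-neighborhood of $\{L\le1\}$. It is continuous, and $\sup_{\delta>0}L_\delta=L$. Let $x,y$ be in this ball. Rescaling approximants gives $x',y'\in\{L\le1\}$ within $2\delta$ of $x,y$, with $\|x'\|\le\|x\|$ and $\|y'\|\le\|y\|$. Then
\[
L(x'\diamond y')\le C(\|x\|+\|y\|),\qquad\|x\diamond y-x'\diamond y'\|\le2\delta(\|x\|+\|y\|).
\]
By Lemma~\ref{center:lemma}, $L_\delta$ is $F$-Leibniz.

\emph{The case $D=0$, $L$ regular.} Put
\[
\mu_\diamond(x,y)=\frac{x^\circ\diamond y^\circ}{C(N(x)+N(y))},
\]
with value $0$ if $x$ and $y$ are both scalars. These two maps are uniformly continuous on bounded sets, independently of the algebra. Let $E_n'$ be the smallest closed convex symmetric set that contains $E_n$ and is stable under both maps. It lies in $\{N\le R\}$. By Lemma~\ref{center:lemma} it is the unit ball of an $F$-Leibniz Lip-norm $L_n'\le L_n$. Set
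\[
K_n=\cD_R(\cA_n,L_n'),\qquad G_n=\cD_R(\cA_n,L_n)\cup\bigcup_\diamond\mu_\diamond(K_n,K_n).
\]
Then $G_n$ is a compact symmetric subset of $K_n$, and minimality gives
\begin{equation}\label{hull:eq}
E_n'=\Rb1+\operatorname{conv}G_n.
\end{equation}

We pass to an ultraproduct, a device used for related questions in \cite{GI}. Let $\cU$ be a free ultrafilter and let $\cQ=\prod_{\cU}\cA_n$. By Lemma~\ref{conv:lemma}(1), $\cA$ is a unital $C^*$-subalgebra of $\cQ$, and $\|(x_n)-a\|=\lim_{\cU}\|x_n-a\|_{V_n}$ for $a\in\cA$. Let $K,G\subseteq\cQ$ be the images of $\prod K_n$ and $\prod G_n$. Then $G=\cD_R(\cA)\cup\bigcup_\diamond\mu_\diamond(K,K)$. To obtain (\ref{balls:eq}) it suffices to prove $K\subseteq\cD_R(\cA)$ for every $\cU$.

Call a functional on $\cQ_{\sa}$ \emph{internal} if it has the form $(x_n)\mapsto\lim_{\cU}\re f_n(x_n)$ with $f_n\in\cA_n^*$ bounded. By (\ref{hull:eq}), an internal functional vanishing at $1$ has the same supremum on $K$ and on $G$.

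\emph{Claim.} Let $P$ be an $F$-Leibniz seminorm on the self-adjoint part of a unital $C^*$-subalgebra of $\cQ$ containing $K$. Suppose that $P$ is a supremum of internal functionals, that $P\le\kappa N$ for some $\kappa$, and that $P\le1$ on $\cD_R(\cA)$. Then $P\le1$ on $K$.

To see this, fix $\theta>0$. The seminorm $N$ is also a supremum of internal functionals, so
\[
t:=\sup_K(P+\theta N)=\sup_G(P+\theta N)<\infty.
\]
Let $z=\mu_\diamond(x,y)\neq0$ with $x,y\in K$. Put $X=N(x)$, $Y=N(y)$ and $h=XY/(X+Y)$. Then $N(z)\le h$, so $(P+\theta N)(z)\le(\kappa+\theta)h$. Also
\[
(P+\theta N)(z)\le\frac{X(t-\theta Y)+Y(t-\theta X)}{X+Y}+\theta h=t-\theta h.
\]
Together these give $(P+\theta N)(z)\le t(\kappa+\theta)/(\kappa+2\theta)$. The factor is less than $1$, so $t\le\sup_{\cD_R(\cA)}(P+\theta N)\le1+\theta R$. Letting $\theta\to0$ proves the claim.

We show next that $K\subseteq\cA$. Suppose that $x=(x_n)\in K$ is at distance $2\rho>0$ from $\cA$. Let $Z_k$ be increasing finite-dimensional subspaces of $\cA$ with dense union. For each $k$, compactness gives $\lim_{\cU}\dist(x_n,Z_k)\ge2\rho$, the distance being taken in $V_n$. So there are $k(n)$ tending to $\infty$ along $\cU$, and contractive functionals $f_n$ on $V_n$, such that $f_n|_{Z_{k(n)}}=0$ and $f_n(x_n)\ge\rho$ for $\cU$-almost all $n$. Write $f_n|_{\cA_n}=\langle\pi_n(\cdot)\xi_n,\eta_n\rangle$ with unital representations $\pi_n$ and vectors of norm at most $1$.

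On the ultraproduct Hilbert space we obtain a representation $\pi$ of $\cQ$ and vectors $\xi,\eta$ with $\eta\perp\pi(\cA)\xi$ and $\langle\pi(x)\xi,\eta\rangle\ge\rho$. The projection $p$ onto $\overline{\pi(\cA)\xi}$ commutes with $\pi(\cA)$. So $P(y)=2\rho^{-1}\|[p,\pi(y)]\|$ is a continuous Leibniz seminorm vanishing on $\cA_{\sa}$. It is a supremum of internal functionals, because the real part of every matrix coefficient of $\pi$ is internal. But $p\xi=\xi$ and $p\eta=0$, so $P(x)\ge2$. This contradicts the claim.

Finally, let $P\le L$ be a continuous $F$-Leibniz seminorm on $\cA_{\sa}$. By the Hahn-Banach theorem and Lemma~\ref{conv:lemma}(4), it is a supremum of internal functionals. The claim gives $P\le1$ on $K$. Since $L$ is regular, $K\subseteq\cD_R(\cA)$.
\end{proof}

\begin{remark}
Taking $(C,D)=(1,0)$ answers the question of \cite{LatC} on finite-dimensional Leibniz approximation for all regular Leibniz Lip-norms. An arbitrary Leibniz Lip-norm on an MF algebra is, for each $D>0$, a limit of $F_{1,D}$-Leibniz Lip-norms on matrix algebras. We do not know whether every Leibniz Lip-norm is regular.
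\end{remark}

\end{document}
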